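# Separable Monads and the Octahedral Axiom

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study monads in the bicategory of triangulated categories. We prove that the modules over a separable exact monad satisfy Verdier's octahedral axiom, which was previously known only under additional hypotheses, such as higher octahedral axioms or an enhancement. In particular, the equivariant objects for a finite group of invertible order always form a triangulated category. We also construct Eilenberg-Moore objects and Kleisli objects for such monads. Finally, we show that an exact monad need not be induced by any exact adjunction.

## 1. Introduction

Monads on triangulated categories occur throughout algebra, geometry, and topology. In algebraic geometry, they describe equivariant objects and extension of scalars [Ela14, Sos14]. In tensor triangular geometry, they describe étale extensions [Bal11, Bal14]. The monads in these applications are *separable*, and in each case one wants their modules to form a triangulated category again. Table 1 lists these examples.

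| Monad | Category of modules |
|---|---|
| $\bigoplus_{\gamma\in\Gamma}T_\gamma$ for an action of a finite group $\Gamma$ | Equivariant objects |
| $L\otimes_k-$ for a finite separable field extension | Extension of scalars |
| $A\otimes-$ for a separable commutative ring object | Étale extension |

*Table 1. Separable monads and their modules*

Street's formal theory of monads [Str72] puts this in a general setting. An exact monad is a monad in the bicategory $\mathsf{Tri}$ of triangulated categories, and one can ask whether it has an Eilenberg-Moore object there, or at least comes from an adjunction. This leads to two questions, both of which go back to Balmer [Bal11].

1. Do the modules over a separable exact monad on a triangulated category form a triangulated category?
2. Is every exact monad induced by an exact adjunction between triangulated categories?

For the first question, Balmer proved every axiom except the octahedral one. To obtain that axiom, he strengthened the notion of triangulated category.

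In this paper, we answer both questions. The answer to the first is yes (Theorem 4.7). Our proof needs no enhancement, no higher axioms, and no idempotent completeness, and it works under a hypothesis weaker than separability. The answer to the second is no. There is a counterexample in every tensor triangulated category that has a non-regular morphism (Theorem 7.3), and the Moore spectra give further ones (Proposition 7.5).

### Method

Our approach resembles a construction in van der Weide's development of the formal theory of monads in univalent foundations [vdW25]. There the usual Kleisli category fails to lie in the bicategory of interest, because it is not univalent. The remedy, building on [ANST25], is to take the image of the free algebra functor in the Eilenberg-Moore category and close it under isomorphisms. The required properties are then transported from the image to its closure.

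Our situation is similar, because free modules are not closed under cones. We close the image under *retracts*, and we do so for diagrams as well as for objects. The octahedral axiom holds for diagrams in the image, so everything depends on whether it can be transported to retracts.

This is not apparent from its usual formulation, which asks for a certain triangle to be distinguished. We show that the axiom is equivalent to the solvability of three linear equations in one unknown morphism (Proposition 3.4). Solvability of such equations does pass to retracts.

### Foundations

We work in ordinary set-theoretic foundations, and our categories are small with respect to some universe. Our proofs have not been formalized. We write composition in the usual order.

### Related work

The closest earlier work is [Bal11]. Balmer considers a separable exact monad on an idempotent complete pre-triangulated category, with the separability compatible with suspension, and he shows that its modules are pre-triangulated. He also shows that higher triangulations, in the style of Künzer and Maltsiniotis, pass to modules. Our Construction 4.5 adapts his method of lifting idempotents.

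Equivariant objects are known to form a triangulated category in the presence of a dg enhancement [Ela14] and in various special cases [Che15, Sun19]. Sosna [Sos14] extends scalars using enhancements. These results do not cover the general case, since triangulated categories without enhancements exist [MSS07, RV20]. Dell'Ambrogio and Sanders [DS18] study the consequences of the modules being triangulated. To our knowledge, both questions above have remained open.

Formulations of the octahedral axiom by homotopy cartesian squares are well known [Nee01, Section 1.4], [Kra07, Appendix A], and the proof of Proposition 3.4 follows the pattern of those comparisons. What we add is a choice of unknown for which all conditions are linear and invertibility is automatic. Balmer and Schlichting [BS01] proved the octahedral axiom for idempotent completions, which is an instance of Theorem 3.6.

Toda brackets are a classical obstruction to realization problems, see for instance [BKS04]. The proof of Proposition 7.5 adapts an induction of Schwede [Sch13a].

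### Overview

Section 2 fixes our conventions. In Section 3 we turn the octahedral axiom into a linear system. We use this to construct Eilenberg-Moore objects in Section 4 and Kleisli objects in Section 5, and we give examples in Section 6. Section 7 contains the monads that do not come from adjunctions, and Section 8 concludes.

## 2. Preliminaries

A **suspended category** is an additive category with an additive autoequivalence $\Sigma$. A **triangle** $(u,v,w)$ is a diagram
$$X\xrightarrow{u}Y\xrightarrow{v}Z\xrightarrow{w}\Sigma X,$$
and we call $u$ its **base**. A morphism of triangles is a triple $(x,y,z)$ that, together with $\Sigma x$, makes the three squares commute.

**Definition 2.1.** A **pre-triangulated category** is a suspended category with a class of **distinguished** triangles satisfying the following.

- **(TR1)** The class is closed under isomorphism and contains $X\xrightarrow{1}X\to0\to\Sigma X$. Every morphism is the base of a distinguished triangle.
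- **(TR2)** A triangle $(u,v,w)$ is distinguished if and only if $(v,w,-\Sigma u)$ is.
- **(TR3)** Every commutative square between the bases of two distinguished triangles extends to a morphism of triangles.

It is **triangulated** if it also satisfies the **octahedral axiom**.

- **(TR4)** Suppose that we have distinguished triangles
$$X\xrightarrow{u}Y\xrightarrow{u'}U\xrightarrow{u''}\Sigma X,\qquad Y\xrightarrow{v}Z\xrightarrow{v'}V\xrightarrow{v''}\Sigma Y,\qquad X\xrightarrow{vu}Z\xrightarrow{w'}W\xrightarrow{w''}\Sigma X.$$
Then there are $a:U\to W$ and $b:W\to V$ such that $(a,\,b,\,\Sigma u'\circ v'')$ is distinguished and
$$au'=w'v,\qquad w''a=u'',\qquad bw'=v',\qquad v''b=\Sigma u\circ w''.$$

The following standard facts do not depend on (TR4) [Nee01, Sections 1.1 and 1.2].

**Proposition 2.2.** *In a pre-triangulated category, the following hold.*

1. *The functors $\mathrm{Hom}(T,-)$ and $\mathrm{Hom}(-,T)$ send distinguished triangles to long exact sequences.*
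2. *A morphism of distinguished triangles with two invertible components is invertible.*
3. *Split monomorphisms have complements, and split triangles are distinguished.*
4. *Distinguished triangles are closed under finite sums, retracts, and changing two signs.*
5. *If $(0,0,n)$ is an endomorphism of a distinguished triangle $(u,v,w)$, then $n^2=0$.*

For the last item, $nv=0$ gives $n=xw$ for some $x$, and $wn=0$ then gives $n^2=0$.

An **exact functor** is an additive functor $K$, with a natural isomorphism $K\Sigma\cong\Sigma K$, that preserves distinguished triangles. We usually leave this isomorphism implicit. The bicategory $\mathsf{Tri}$ consists of triangulated categories, exact functors, and natural transformations compatible with these isomorphisms. An **exact monad** $(M,\eta,\mu)$ is a monad in $\mathsf{Tri}$.

Let $M$ be an exact monad on $\mathcal C$. We write $\mathsf{EM}(M)$ for the ordinary category of modules $(X,\xi:MX\to X)$, and we write
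$$F:\mathcal C\rightleftarrows\mathsf{EM}(M):G$$
for the free and forgetful functors. The functor $G$ is faithful and reflects isomorphisms. Since $\eta$ and $\mu$ are compatible with suspension, $\Sigma$ lifts to an autoequivalence of $\mathsf{EM}(M)$. Both $F$ and $G$ commute with suspension, and the unit and counit are compatible with it.

**Definition 2.3.** A monad $M$ is **separable** if there is a natural transformation $\sigma:M\to MM$ such that
$$\mu\sigma=1,\qquad M\mu\circ\sigma M=\sigma\mu=\mu M\circ M\sigma.$$

We do not require $\sigma$ to be compatible with suspension.

Finally, we describe the universal objects of the formal theory by their hom-categories, as in [vdW25, Sections 5 and 6].

**Definition 2.4.** Let $M$ be an exact monad on $\mathcal C$.

- An **Eilenberg-Moore object** for $M$ is an exact functor $\mathcal E\to\mathcal C$ with a left $M$-action such that, for every triangulated $\mathcal T$, composition is an equivalence from $\mathsf{Tri}(\mathcal T,\mathcal E)$ to the category of left $M$-modules in $\mathsf{Tri}(\mathcal T,\mathcal C)$.
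- A **Kleisli object** for $M$ is an exact functor $\mathcal C\to\mathcal E$ with a right $M$-action such that, for every triangulated $\mathcal T$, composition is an equivalence from $\mathsf{Tri}(\mathcal E,\mathcal T)$ to the category of right $M$-modules in $\mathsf{Tri}(\mathcal C,\mathcal T)$.

## 3. The Octahedral Axiom

The goal of this section is to transport the octahedral axiom to retracts. We first restate the axiom as a property of individual spans. Throughout, we work in a pre-triangulated category.

**Definition 3.1.** Let $S$ be a span $Y\xleftarrow{f}X\xrightarrow{g}Z$. A **frame** for $S$ consists of three distinguished triangles
$$X\xrightarrow{\binom fg}Y\oplus Z\xrightarrow{(g',\,-f')}W\xrightarrow{\delta}\Sigma X,\tag{F1}$$
$$X\xrightarrow{f}Y\xrightarrow{p}P\xrightarrow{h}\Sigma X,\tag{F2}$$
$$Z\xrightarrow{f'}W\xrightarrow{q}Q\xrightarrow{k}\Sigma Z.\tag{F3}$$
A **solution** of the frame is a morphism $\psi:Q\to P$ such that
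$$\psi qg'=p,\qquad \Sigma g\circ h\psi=k,\qquad h\psi q=\delta.\tag{$*$}$$
The span $S$ is **solvable** if it has a frame with a solution.

Every span has a frame by (TR1), and in every frame we have $g'f=f'g$. Note that we do not ask $\psi$ to be invertible.

**Lemma 3.2.** *Every frame of a solvable span has a solution.*

*Proof.* Let $\psi$ solve one frame, and mark the data of a second frame with tildes. By (TR3) and Proposition 2.2(2), we can successively choose isomorphisms $\omega:W\to\tilde W$, $\pi:P\to\tilde P$, and $\chi:Q\to\tilde Q$ with
$$\omega g'=\tilde g',\quad \omega f'=\tilde f',\quad \tilde\delta\omega=\delta,\qquad \pi p=\tilde p,\quad \tilde h\pi=h,\qquad \chi q=\tilde q\omega,\quad \tilde k\chi=k.$$
Substituting these in $(*)$ shows that $\pi\psi\chi^{-1}$ solves the second frame. ∎

**Lemma 3.3.** *Every solution $\psi$ is invertible. Consequently, the triangle*
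$$Z\xrightarrow{f'}W\xrightarrow{\psi q}P\xrightarrow{\Sigma g\circ h}\Sigma Z\tag{F4}$$
*is distinguished.*

*Proof.* Write $q_0=\psi q$ and $k_0=\Sigma g\circ h$. Then
$$q_0g'=p,\qquad q_0f'=0,\qquad hq_0=\delta,$$
and $(1,1,\psi)$ is a morphism from (F3) to (F4). We show that $\mathrm{Hom}(T,-)$ sends
$$Z\xrightarrow{f'}W\xrightarrow{q_0}P\xrightarrow{k_0}\Sigma Z\xrightarrow{\Sigma f'}\Sigma W$$
to an exact sequence for every $T$. Consecutive composites vanish, because $k_0q_0=kq=0$ and $\Sigma f'\circ k_0=\Sigma g'\circ\Sigma f\circ h=0$. The elements below are morphisms out of $T$.

- Suppose that $q_0w=0$. Then $\delta w=0$, so $w=g'y-f'z$ by (F1). Applying $q_0$ gives $py=0$, so $y=fx$ by (F2). Hence $w=f'(gx-z)$.
- Suppose that $k_0t=0$. Then both $\Sigma f$ and $\Sigma g$ annihilate $ht$, so $ht=\delta w$ by (F1). Now $h(t-q_0w)=0$, so $t-q_0w=py$ by (F2). Hence $t=q_0(w+g'y)$.
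- Suppose that $\Sigma f'\circ z=0$. By (F1), there is an $x$ with $\Sigma f\circ x=0$ and $\Sigma g\circ x=z$. By (F2), we have $x=ht$. Hence $z=k_0t$.

By the five lemma, $\mathrm{Hom}(T,\psi)$ is bijective for every $T$. So $\psi$ is invertible, and (F4) is isomorphic to (F3). ∎

**Proposition 3.4.** *A pre-triangulated category satisfies (TR4) if and only if every span in it is solvable.*

*Proof.* Assume (TR4), take a span $(f,g)$, and choose (F1) and (F2). We apply (TR4) to $\binom fg:X\to Y\oplus Z$ followed by the projection $Y\oplus Z\to Y$. For the projection, we use the distinguished triangle
$$Y\oplus Z\to Y\xrightarrow{0}\Sigma Z\xrightarrow{\binom01}\Sigma Y\oplus\Sigma Z.$$
We obtain $a:W\to P$ and $b:P\to\Sigma Z$ such that $ag'=p$, $ha=\delta$, and $b=\Sigma g\circ h$, and such that $(a,b,-\Sigma f')$ is distinguished. By (TR2), we may take $(f',a,b)$ as (F3). The identity of $P$ solves this frame.

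Conversely, assume that every span is solvable. Let $u$ and $v$ be composable, with distinguished triangles $(u,u',u'')$ and $(v,v',v'')$. Choose a distinguished triangle
$$Y\xrightarrow{\binom{v}{u'}}Z\oplus U\xrightarrow{(w',\,-a)}W\xrightarrow{\delta}\Sigma Y.$$
In particular, $au'=w'v$. We use this triangle twice.

First, take it as (F1) for the span $(v,u')$, and take $(v,v',v'')$ as (F2). By Lemmas 3.2 and 3.3, there is a $b:W\to V$ such that
$$bw'=v',\qquad v''b=\delta,$$
and $(a,\,b,\,\Sigma u'\circ v'')$ is distinguished.

Second, swap the summands and change two signs. This gives the distinguished triangle
$$Y\xrightarrow{\binom{u'}{v}}U\oplus Z\xrightarrow{(a,\,-w')}W\xrightarrow{-\delta}\Sigma Y.$$
Take it as (F1) for the span $(u',v)$, and take $(u',u'',-\Sigma u)$ as (F2). The same lemmas give a $w'':W\to\Sigma X$ such that
$$w''a=u'',\qquad \Sigma u\circ w''=\delta,$$
and $(w',w'',-\Sigma(vu))$ is distinguished.

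By (TR2), the triangle $(vu,w',w'')$ is distinguished. We also have $v''b=\delta=\Sigma u\circ w''$, so $a$ and $b$ meet all requirements of (TR4) for this triangle. Any other distinguished triangle with base $vu$ is isomorphic to it by an isomorphism of the form $(1,1,\omega)$. For that triangle we use $\omega a$ and $b\omega^{-1}$. ∎

The advantage of this formulation is that the equations $(*)$ are linear in $\psi$. Below, retracts of spans are taken in the category of spans and natural transformations.

**Proposition 3.5.** *A retract of a solvable span is solvable.*

*Proof.* Let $S$ be a retract of a solvable span $S_1$. By Proposition 2.2(3), the resulting idempotent of $S_1$ has a kernel at each of the three objects. It commutes with the two legs, so $S_1\cong S\oplus S'$ for some span $S'$.

Choose frames for $S$ and $S'$. Their sum is a frame for $S\oplus S'$ by Proposition 2.2(4), and by Lemma 3.2 it has a solution
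$$\Psi:Q\oplus Q'\to P\oplus P'.$$
Every morphism in $(*)$ other than $\Psi$ is a diagonal matrix. Hence the entry $Q\to P$ of $\Psi$ solves the frame of $S$. ∎

**Theorem 3.6.** *Let $K:\mathcal C\to\mathcal D$ be an exact functor from a triangulated category to a pre-triangulated category. If every span in $\mathcal D$ is a retract of $K(S)$ for some span $S$ in $\mathcal C$, then $\mathcal D$ is triangulated.*

*Proof.* Every span $S$ in $\mathcal C$ is solvable by Proposition 3.4. Exact functors preserve frames and solutions, so $K(S)$ is solvable. By Proposition 3.5, every span in $\mathcal D$ is solvable, and Proposition 3.4 gives (TR4). ∎

Linearity also lets us transport the axiom in the other direction. Recall that a functor $K:\mathcal D\to\mathcal C$ is **separable** if there are maps $H:\mathcal C(KX,KY)\to\mathcal D(X,Y)$ with $H(Ku)=u$ and $H(Kv\circ t\circ Kw)=v\circ H(t)\circ w$.

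**Corollary 3.7.** *A pre-triangulated category that admits a separable exact functor to a triangulated category is triangulated.*

*Proof.* The image of any frame has a solution $\psi$ by Proposition 3.4 and Lemma 3.2. Applying $H$ to $(*)$ shows that $H(\psi)$ solves the original frame. ∎

## 4. Eilenberg-Moore Objects

In this section, $M$ is an exact monad on a triangulated category $\mathcal C$. We start by isolating the hypothesis that we need.

**Definition 4.1.** The monad $M$ is **split on spans** if every span in $\mathsf{EM}(M)$ is a retract of $F(S)$ for some span $S$ in $\mathcal C$.

The corresponding condition on objects is necessary for $\mathsf{EM}(M)$ to be triangulated [DS18]. Indeed, the counit $FGX\to X$ is an epimorphism, and epimorphisms in a triangulated category split.

**Proposition 4.2.** *A separable exact monad is split on spans.*

*Proof.* We use the standard section of the counit. For a module $(X,\xi)$, put $s_X=M\xi\circ\sigma_X\circ\eta_X$. This is natural in the module, and $\xi s_X=\xi\mu_X\sigma_X\eta_X=1$. Definition 2.3 and naturality give
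$$\mu_X\circ Ms_X=M\xi\circ\mu_{MX}\circ M\sigma_X\circ M\eta_X=M\xi\circ\sigma_X,$$
$$s_X\circ\xi=M\xi\circ M\mu_X\circ\sigma_{MX}\circ\eta_{MX}=M\xi\circ\sigma_X.$$
So $s_X$ is a module map $X\to FGX$. Hence every span $S$ of modules is a retract of $F(GS)$. ∎

We call a triangle $\Theta$ in $\mathsf{EM}(M)$ **distinguished** if $G\Theta$ is distinguished. If $\Delta$ is distinguished in $\mathcal C$, then so is $F\Delta$, because $GF=M$ is exact. We call such a triangle $F\Delta$ **free**.

**Lemma 4.3.** *Every commutative square from the base of a free triangle $F\Delta$ to the base of a distinguished triangle $\Theta$ extends to a morphism $F\Delta\to\Theta$.*

*Proof.* The adjunction is compatible with suspension, so morphisms $F\Delta\to\Theta$ correspond to morphisms $\Delta\to G\Theta$. The same holds for their bases. Now use (TR3) in $\mathcal C$. ∎

**Problem 4.4.** *Given that $M$ is split on spans, and given a module map $f:X\to Y$, to construct a distinguished triangle with base $f$ that is a retract of a free triangle.*

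**Construction 4.5** (for Problem 4.4). By applying Definition 4.1 to the span $(f,f)$, we see that $f$ is a retract of $Ff_0$ for some $f_0$ in $\mathcal C$. Write $(i_X,i_Y)$ for the section and $(r_X,r_Y)$ for the retraction. Choose a distinguished triangle $\Delta$ with base $f_0$.

By Lemma 4.3, the pair $(i_Xr_X,\,i_Yr_Y)$ extends to an endomorphism $e$ of $F\Delta$. The first two components of $e^2-e$ vanish, so $(e^2-e)^2=0$ by Proposition 2.2(5) applied to $GF\Delta$. It follows that $3e^2-2e^3$ is idempotent, and it has the same first two components as $e$. So we may assume that $e$ is idempotent.

Next we split $e$ in $\mathcal C$, leaving $G$ implicit on morphisms. Choose a distinguished triangle
$$\Theta_0:\quad GX\xrightarrow{f}GY\xrightarrow{v}Z\xrightarrow{w}\Sigma GX.$$
By (TR3), we can extend $(i_X,i_Y)$ to $j:\Theta_0\to GF\Delta$ and $(r_X,r_Y)$ to $t:GF\Delta\to\Theta_0$. The first two components of $tej$ are identities, so $tej$ is invertible. Put
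$$i=ej(tej)^{-1},\qquad r=te.$$
Then $ri=1$, and the first two components of $i$ and $r$ are the given ones. Since $e(ir)=ir=(ir)e$, the endomorphism $e-ir$ is idempotent. Its first two components vanish, so its square is zero. Hence $e=ir$.

Finally, we lift $\Theta_0$ to modules. Let $i_Z$ and $r_Z$ be the third components of $i$ and $r$, and put $\xi=r_Z\circ\mu\circ Mi_Z$. Because $i_Zr_Z$ is a module map, we have
$$i_Z\xi=\mu\circ Mi_Z,\qquad \xi\circ Mr_Z=r_Z\mu.$$
As $i_Z$ is a monomorphism, $\xi$ is a module structure on $Z$, and both $i_Z$ and $r_Z$ are module maps. If $F\Delta=(Ff_0,v_1,w_1)$, then
$$v=r_Zv_1i_Y,\qquad w=\Sigma r_X\circ w_1i_Z,$$
so $v$ and $w$ are module maps as well. Thus $\Theta_0$ lifts to a distinguished triangle with base $f$, which is a retract of $F\Delta$. ∎

**Proposition 4.6.** *If $M$ is split on spans, then every distinguished triangle of modules is a retract of a free triangle.*

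*Proof.* Let $\Theta'$ be distinguished with base $f$, and let $i:\Theta\to F\Delta$ be as in Construction 4.5. By Lemma 4.3, the pair $(r_X,r_Y)$ extends to $r':F\Delta\to\Theta'$. The first two components of $r'i$ are identities. So $G(r'i)$ is invertible, and hence so is $r'i$. ∎

We can now answer the first question.

**Theorem 4.7.** *Let $M$ be an exact monad on a triangulated category, and suppose that $M$ is separable or, more generally, split on spans. Then $\mathsf{EM}(M)$ is a triangulated category, in which a triangle is distinguished if and only if its underlying triangle is. Both $F$ and $G$ are exact.*

*Proof.* Construction 4.5 gives a distinguished triangle on every base. The rest of (TR1), and (TR2), follow directly from the same axioms in $\mathcal C$.

For (TR3), take a commutative square from the base of $\Theta$ to the base of $\Theta'$. By Proposition 4.6, there are $i:\Theta\to F\Delta$ and $r:F\Delta\to\Theta$ with $ri=1$. Precompose the square with $r$, extend the result to $F\Delta\to\Theta'$ by Lemma 4.3, and precompose with $i$. This extends the given square.

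So $\mathsf{EM}(M)$ is pre-triangulated, and $F$ and $G$ are exact. By Definition 4.1, the functor $F$ satisfies the hypothesis of Theorem 3.6, which gives (TR4). ∎

**Proposition 4.8.** *If $M$ is split on spans, then $G:\mathsf{EM}(M)\to\mathcal C$ is an Eilenberg-Moore object for $M$ in $\mathsf{Tri}$.*

*Proof.* Let $K:\mathcal T\to\mathcal C$ be exact, with a left action $\xi:MK\to K$ in $\mathsf{Tri}$. The action determines a unique lift $T\mapsto(KT,\xi_T)$ of $K$ along $G$. Compatibility of $\xi$ with suspension says precisely that the isomorphism $K\Sigma\cong\Sigma K$ consists of module maps. The lift is exact because $G$ detects distinguished triangles.

A 2-cell between two such functors lifts if and only if it commutes with the actions, and the lift is then unique. So the functor in Definition 2.4 is an equivalence. ∎

## 5. Kleisli Objects

Next we consider the dual universal property. Write $\mathcal K(M)$ for the full subcategory of $\mathsf{EM}(M)$ on the modules isomorphic to free ones. It is equivalent to the usual Kleisli category.

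This subcategory need not be closed under cones. For example, take the monad $(k\times k)\otimes_k-$ on $D^b(k)$. The cone of the idempotent $(1,0)$ on $k\times k$ is not free. We therefore define $\mathsf{Kleisli}(M)$ to be the smallest strictly full triangulated subcategory of $\mathsf{EM}(M)$ that contains $\mathcal K(M)$.

In [vdW25, Section 6], the universal property of the Kleisli object comes from that of the Rezk completion. The corresponding tools here are the following.

**Proposition 5.1.**

1. [BD86] *Let $\mathcal B_0\subseteq\mathcal B$ be a full subcategory such that every object of $\mathcal B$ is a retract of an object of $\mathcal B_0$. If idempotents split in $\mathcal T$, then restriction from functors $\mathcal B\to\mathcal T$ to functors $\mathcal B_0\to\mathcal T$ is an equivalence.*
2. [BS01] *The idempotent completion $\mathcal T^\natural$ of a triangulated category $\mathcal T$ is triangulated. The embedding $\mathcal T\to\mathcal T^\natural$ is exact and reflects distinguished triangles.*

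**Problem 5.2.** *Given an exact monad $M$ that is split on spans, to construct a Kleisli object for $M$ in $\mathsf{Tri}$.*

**Construction 5.3** (for Problem 5.2). We take $F:\mathcal C\to\mathsf{Kleisli}(M)$, with the right action given by the counit. Let $\mathcal T$ be triangulated. In this construction, functors are additive and commute with suspension, and natural transformations are compatible with suspension.

By the ordinary universal property of the Kleisli category, functors $\mathcal K(M)\to\mathcal T$ correspond to functors $\mathcal C\to\mathcal T$ with a right $M$-action. Here the suspension isomorphism of the former corresponds to a suspension isomorphism of the latter that is compatible with the action.

Every module is a retract of a free one. So Proposition 5.1(1) applies, with target $\mathcal T^\natural$, to $\mathcal K(M)\subseteq\mathsf{Kleisli}(M)$ and to $\mathcal K(M)\subseteq\mathsf{EM}(M)$. Extensions of additive functors are additive. Because restriction is fully faithful, suspension isomorphisms extend uniquely, and compatibility with them can be checked on $\mathcal K(M)$. In particular, the functor in Definition 2.4 is fully faithful.

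For essential surjectivity, let $K:\mathcal C\to\mathcal T$ be exact with a right action. We obtain $\overline K:\mathsf{EM}(M)\to\mathcal T^\natural$ and an isomorphism $\overline KF\cong K$ of right modules. By Proposition 4.6, the functor $\overline K$ sends every distinguished triangle to a retract of $K\Delta$ for some distinguished $\Delta$. So $\overline K$ is exact.

The modules that $\overline K$ sends into the essential image of $\mathcal T$ form a strictly full triangulated subcategory containing $\mathcal K(M)$. Hence $\overline K$ restricts to the required exact functor $\mathsf{Kleisli}(M)\to\mathcal T$. ∎

## 6. Examples of Monads

We now apply these results to the monads of Table 1. In the first three examples, $\mathcal C$ is not assumed to have an enhancement.

**Example 6.1.** Let a finite group $\Gamma$ act on a triangulated category $\mathcal C$. This means that we have exact functors $T_\gamma$ and coherent invertible 2-cells $T_\gamma T_\lambda\cong T_{\gamma\lambda}$ and $1\cong T_1$. Then $M=\bigoplus_\gamma T_\gamma$ is an exact monad, and its modules are the equivariant objects.

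If $|\Gamma|$ is invertible in $\mathcal C$, then $M$ is separable. The section $\sigma$ is $|\Gamma|^{-1}$ times the sum of the isomorphisms $T_\gamma\to T_\lambda T_{\lambda^{-1}\gamma}$. By Theorem 4.7, the equivariant category $\mathcal C^\Gamma$ is triangulated. The category $\mathcal K(M)$ is the orbit category $\mathcal C/\Gamma$, so Construction 5.3 gives the orbit category a triangulated hull with a universal property.

**Example 6.2.** Let $\mathcal C$ be a $k$-linear triangulated category, and let $R$ be a separable $k$-algebra, such as a finite separable field extension. Then $R\otimes_k-$ is a separable exact monad. Hence the objects of $\mathcal C$ with an action of $R$ form a triangulated category.

By a **tensor triangulated category**, we mean a triangulated category with a biadditive symmetric monoidal structure such that $B\mapsto B\otimes-$ is a monoidal functor into $\mathsf{Tri}(\mathcal C,\mathcal C)$. Every ring object in such a category gives an exact monad.

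**Example 6.3.** If $A$ is a separable ring object in a tensor triangulated category, then the $A$-modules form a triangulated category.

Suppose in addition that $A$ is commutative and that idempotents split, so that the tensor product $\otimes_A$ exists [Bal14]. By Proposition 4.6, for every distinguished $\Theta$ the triangle $X\otimes_A\Theta$ is a retract of some $X\otimes_AF\Delta$. The latter has underlying triangle $GX\otimes\Delta$. So $\otimes_A$ is exact in each variable.

**Example 6.4.** Being split on spans is strictly weaker than being separable. Let $L/k$ be a finite inseparable extension, and consider $L\otimes_k-$ on $D^b(k)$. This monad is not separable. However, every span of finite-dimensional graded $L$-vector spaces is a sum of spans whose objects have dimension at most one and whose maps are identities or zero. Such spans lie in the image of $F$.

## 7. Monads and Adjunctions

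In a bicategory with Eilenberg-Moore objects, or with Kleisli objects, every monad is induced by an adjunction [Str72], [vdW25, Section 7]. In this section, we show that this conclusion fails in $\mathsf{Tri}$.

**Definition 7.1.** A **realization** of an exact monad $M$ on $\mathcal C$ consists of a pre-triangulated category $\mathcal D$, an adjunction $L:\mathcal C\rightleftarrows\mathcal D:R$ of exact functors, and an isomorphism of monads $RL\cong M$. The unit, the counit, and this isomorphism are required to be compatible with suspension.

In every realization, the full image of $L$ is the Kleisli category of $M$. Concretely, each $\theta:LX\to LY$ is the transpose of some $t:X\to MY$, and $R\theta=\mu\circ Mt$. So a Toda bracket between objects of this image consists of Kleisli morphisms, whatever $\mathcal D$ is. We use this as an obstruction.

Take morphisms $X_0\xrightarrow{f}X_1\xrightarrow{g}X_2\xrightarrow{h}X_3$ and a distinguished triangle $(g,g',g'')$. The **Toda bracket** $\langle h,g,f\rangle$ is the set of composites $\beta\alpha:\Sigma X_0\to X_3$ with
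$$g''\alpha=-\Sigma f,\qquad \beta g'=h.$$
By Proposition 2.2, it does not depend on the chosen triangle, and it is nonempty if $gf=0$ and $hg=0$. Exact functors send elements of brackets to elements of brackets.

We call a morphism $f$ **regular** if $fxf=f$ for some $x$.

**Lemma 7.2.** *If $(f,g,h)$ is distinguished and $0\in\langle h,g,f\rangle$, then $f$ is regular.*

*Proof.* Compute the bracket with the triangle $(g,h,-\Sigma f)$. We get endomorphisms $\alpha$ and $\beta$ of $\Sigma X_0$ with
$$\Sigma f\circ\alpha=\Sigma f,\qquad \beta h=h,\qquad \beta\alpha=0.$$
Since $(1-\beta)h=0$, we have $1-\beta=x\circ\Sigma f$ for some $x$. Then $\alpha=(1-\beta)\alpha=x\circ\Sigma f$, and so $\Sigma f=\Sigma f\circ x\circ\Sigma f$. As $\Sigma$ is fully faithful, $f$ is regular. ∎

**Theorem 7.3.** *Let $\mathcal C$ be a tensor triangulated category with a morphism that is not regular. Then $\mathcal C$ has a commutative ring object $A$ such that the exact monad $A\otimes-$ has no realization.*

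*Proof.* Choose a distinguished triangle
$$X_0\xrightarrow{f}X_1\xrightarrow{g}X_2\xrightarrow{h}X_3=\Sigma X_0$$
in which $f$ is not regular. Put
$$X=X_0\oplus X_1\oplus X_2\oplus X_3,\qquad \Lambda=\mathbb Z[a,b,c]/(a,b,c)^2.$$
Let $a$, $b$, and $c$ act on $X$ by the matrices whose only nonzero entries are $f$, $g$, and $h$ respectively. Any product of two of these matrices is zero, so $\Lambda$ acts on $X$.

Write $\mathbb 1$ for the tensor unit. We define $A$ to be the trivial square-zero extension
$$A=(\Lambda\otimes\mathbb 1)\oplus X,$$
where $\Lambda\otimes\mathbb 1$ is the sum of four copies of $\mathbb 1$ indexed by $1,a,b,c$. This is a commutative ring object. Write $\iota_j:X_j\to A$ and $\pi_j:A\to X_j$ for the inclusions and projections.

Suppose that $L\dashv R$ is a realization. The elements $a,b,c:\mathbb 1\to A$ transpose to endomorphisms of $L\mathbb 1$ whose pairwise composites vanish. So their bracket contains some $\theta:\Sigma L\mathbb 1\to L\mathbb 1$. We compute
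$$\tau=\pi_3\circ R\theta\circ\Sigma\iota_0:\Sigma X_0\to X_3$$
in two ways.

First, $\theta$ is the transpose of some $t:\Sigma\mathbb 1\to A$, and $R\theta$ is multiplication by $t$. The component of $t$ in $X$ acts as zero on $X$. The other four components act through $1,a,b,c$, and none of these has a nonzero entry from $X_0$ to $X_3$. Hence $\tau=0$.

Second, $R$ is exact, so $R\theta\in\langle c,b,a\rangle$, where the three letters now denote multiplication maps $A\to A$. Split off $X_1$ from the domain of $b$ and $X_2$ from its codomain. This gives $b=g\oplus\tilde b$, and we compute the bracket with a sum of distinguished triangles $(g,g',g'')$ and $(\tilde b,\tilde b',\tilde b'')$.

Write $R\theta=\beta\alpha$ accordingly. Let $(\alpha_1,\alpha_2)$ be the components of $\alpha\circ\Sigma\iota_0$, and let $(\beta_1,\beta_2)$ be those of $\pi_3\beta$. Since $a\iota_0=\iota_1f$ and $\pi_3c=h\pi_2$, we have
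$$g''\alpha_1=-\Sigma f,\qquad \tilde b''\alpha_2=0,\qquad \beta_1g'=h,\qquad \beta_2\tilde b'=0.$$
So $\alpha_2$ factors through $\tilde b'$, and thus $\beta_2\alpha_2=0$. Hence $\tau=\beta_1\alpha_1\in\langle h,g,f\rangle$.

We conclude that $0\in\langle h,g,f\rangle$, which contradicts Lemma 7.2. ∎

**Example 7.4.** Multiplication by $2$ on $\mathbb Z$ is not regular in the category of perfect complexes of abelian groups. We obtain a commutative ring object
$$\mathbb Z[a,b,c]/(a,b,c)^2\ \oplus\ \bigl(\mathbb Z\oplus\mathbb Z\oplus\mathbb Z/2\oplus\Sigma\mathbb Z\bigr)$$
whose monad has no realization. In particular, $\mathsf{Tri}$ does not have Eilenberg-Moore objects for all monads, and the same holds for Kleisli objects.

There also are counterexamples among familiar ring spectra. To show this, we recall Schwede's notion of **$p$-order** [Sch13a].

Every object has $p$-order at least $0$. An object $X$ has $p$-order at least $n+1$ if every morphism $K\to X$ extends along $K\to K/p$ to a morphism whose cone has $p$-order at least $n$. Here $K/p$ is the cone of multiplication by $p$.

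Schwede proved that the Moore spectrum $\mathbb S/p$ has $p$-order exactly $p-2$ in the homotopy category of finite spectra [Sch13b]. For primes $p\geq5$, it is an associative and commutative ring object in that category, with unit $\mathbb S\to\mathbb S/p$ [Tod71].

**Proposition 7.5.** *For every prime $p\geq5$, the exact monad $\mathbb S/p\wedge-$ on finite spectra has no realization.*

*Proof.* Suppose that $L\dashv R$ is a realization. Its unit at $K$ is the map $K\to K/p$. We show by induction on $n$ that every object of the form $RZ$ has $p$-order at least $n$.

This is trivial for $n=0$. For the inductive step, take $u:K\to RZ$ with transpose $u^\sharp:LK\to Z$. Then $Ru^\sharp:K/p\to RZ$ extends $u$. Since $R$ is exact, the cone of $Ru^\sharp$ is the image under $R$ of a cone of $u^\sharp$, and the induction hypothesis applies to it.

Hence $\mathbb S/p\cong RL\mathbb S$ has infinite $p$-order, contradicting Schwede's theorem. ∎

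## 8. Conclusion

We showed that separable exact monads have Eilenberg-Moore objects and Kleisli objects among triangulated categories in Verdier's sense. As a consequence, equivariant categories for groups of invertible order, separable extensions of scalars, and étale extensions can be formed without choosing an enhancement. The proof describes diagrams of modules as retracts of diagrams in the image of the free module functor, and it transports the octahedral axiom along those retracts. We also saw that a general exact monad need not come from any exact adjunction.

Several questions remain. We do not know whether Theorem 4.7 still holds if one only assumes that every module is a retract of a free one. Another problem is to characterize the exact monads that have a realization. Finally, one could look for an analogue of Proposition 3.4 for $n$-angulated categories.
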